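# Improved upper bounds on genuine n-party Svetlichny type nonlocality with and without local filtering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known bounds on the Seevinck–Svetlichny value of a multiqubit state use the singular values of its correlation matrix across one bipartition. We give a semidefinite bound that uses all bipartitions together. It never exceeds any of these bounds, and it is strictly smaller for almost every state of $n\ge3$ qubits. On strongly violating states its error is $O(1/n)$, whereas the error of the earlier bounds can stay constant. For even $n$ we then derive a closed-form bound that holds for all local filters at once. Finally, for $n\ge4$ we find the exact optimal violation, over all filters and measurements, of GHZ type states with arbitrary diagonal noise. This gives a necessary and sufficient condition for their hidden Svetlichny type nonlocality.

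## I. Introduction

Measurements on entangled states can produce correlations that no local hidden variable model explains [1]. With three or more parties one can also ask whether the nonlocality involves all of them. Svetlichny found an inequality that certifies this for three parties [2]. Its $n$-party form is the Seevinck–Svetlichny (SS) inequality [3].

For two qubits, the Horodecki criterion gives the largest CHSH value of any state [4]. Li et al. bounded the three-qubit Svetlichny value by a singular value of the correlation matrix [5]. Hossain, Paul, Chattopadhyay and Sarkar obtained the four-qubit bound $4\sqrt2\,\lambda_{\max}$ and proposed $2^{(n+1)/2}\lambda_{\max}$ for $n$ qubits [6]. Xiao et al. proved this as an upper bound, and for even $n$ they lowered it by using the two largest singular values [7]. The even case is equivalent to the Mermin–Ardehali–Belinskii–Klyshko inequality, for which Grasselli et al. [8] and Wu et al. [9] gave the same bound across other bipartitions. Each of these results uses one bipartition and ignores the product structure of the measurements on either side of it.

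Local filters can reveal nonlocality that is otherwise hidden [10]. The best filters are known for two qubits [11]. For more parties, the bounds of Refs. [6, 12] depend on the filter, which is then optimized numerically. It has also been assumed, without proof, that diagonal filters suffice [13].

In this work we improve both kinds of result. Theorem 1 gives a bound that lies strictly below all single-bipartition bounds for almost every state. Theorem 2 shows that it is asymptotically exact on every strongly violating state. Theorems 3 and 4 bound the violation by the spin-flip spectrum, the latter independently of the filters. Theorem 5 solves the filtering problem for noisy GHZ states and proves that diagonal filters suffice for them.

Sec. II treats the problem without filters, Sec. III the relation to entanglement, and Sec. IV local filtering. Sec. V concludes. The proofs are in the appendices.

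## II. The Seevinck and Svetlichny operator and its improved bound

Party $k$ measures $A_k=\vec a_k\cdot\vec\sigma$ or $A_k'=\vec a_k'\cdot\vec\sigma$, where $\vec a_k,\vec a_k'$ are real unit vectors. We write the SS operator in the complex form of Mermin and Uffink [14],

$$S=2^{1-n}\,\mathrm{Re}\Big[(1+i)\bigotimes_{k=1}^n(A_k+iA_k')\Big],\tag{1}$$

where Re of an operator is its Hermitian part. For $n=4$, $8S$ is the operator $S_4$ of Ref. [6]. Let $V(\rho)$ be the maximum of $\mathrm{Tr}(\rho S)$ over the settings. No absolute value is needed, since $-S$ is also an SS operator. The SS inequality reads $V\le1$, and the quantum maximum is $\sqrt2$.

Let $T_{i_1\dots i_n}=\mathrm{Tr}[\rho\,\sigma_{i_1}\otimes\dots\otimes\sigma_{i_n}]$, $u_k=(\vec a_k+i\vec a_k')/\sqrt2$ and $\kappa=2^{(3-n)/2}$. A dot denotes the bilinear product, a bar complex conjugation, and $\|T\|$ the Euclidean norm. Then

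$$\mathrm{Tr}(\rho S)=\kappa\,\mathrm{Re}\big(e^{i\pi/4}\,T\cdot U\big),\qquad U=u_1\otimes\dots\otimes u_n.\tag{2}$$

The settings correspond exactly to the unit vectors $u_k\in\mathbb C^3$ with $\mathrm{Re}(u_k\cdot u_k)=0$. Maximizing (2) defines $V(X)$ for every real tensor $X$, and this function is subadditive.

A *cut* is a nonempty proper subset $J$ of the parties. View $X$ as a matrix with rows indexed by $J$ and columns by its complement $J^c$, with singular values $\lambda_1\ge\lambda_2\ge\dots$. Put

$$h_J(X)=\begin{cases}\kappa\lambda_1,&n\text{ odd},\\ \kappa\sqrt{(\lambda_1^2+\lambda_2^2)/2},&n\text{ even}.\end{cases}\tag{3}$$

We need four basic facts, proved in Appendix A. Part (i) contains the SS bounds of Refs. [5–9], and part (iii) is due to Scarani and Gisin [15].

**Lemma.**

(i) $V(X)\le h_J(X)$ for every real tensor $X$ and every cut $J$.

(ii) If $U$ is a product of complex unit vectors, one of which satisfies $u\cdot u=0$, then $V(X)\ge\kappa|X\cdot U|$.

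(iii) For even $n$, the eigenvalues of $S$ are $\pm\beta_1,\dots,\pm\beta_{2^{n-1}}$, with $\sum_j\beta_j^2=2$.

(iv) $V(\rho)$ is at most the supremum of $V$ over the $(n-1)$-qubit states obtained by projecting the last qubit onto a pure state.

We now distribute the correlation tensor over all cuts, as is done for latent tensor norms [16]. Define

$$B(\rho)=\min\Big\{\sum_Jh_J(X_J)\;:\;X_J\text{ real},\ \sum_JX_J=T\Big\}.\tag{4}$$

This is a semidefinite program whose size is polynomial in the dimension $2^n$ of $\rho$.

**Theorem 1.** Let $n\ge3$. Every state satisfies

$$V(\rho)\le B(\rho)\le\min_Jh_J(T),\tag{5}$$

and the second inequality is strict outside a set of states of Lebesgue measure zero.

The gain can be estimated in closed form. Let $m=1$ for odd $n$ and $m=2$ for even $n$. Take a cut $J$ across which $T$ has $\lambda_m>0$, and let $T_J$ keep the first $m$ terms of that singular value decomposition. Then for every cut $K$,

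$$B(\rho)\le h_J(T)-\Big(1-\frac{\lambda_{m+1}}{\lambda_m}\Big)\big[h_J(T)-h_K(T_J)\big],\tag{6}$$

and the square bracket is nonnegative.

The proof is in Appendix B. In particular, the earlier bounds are attained only on a null set of states.

**Example 1.** Let $\rho=p|D\rangle\langle D|+(1-p)I/16$, where $|D\rangle$ is the four-qubit Dicke state with two excitations. Up to permutations, the nonzero entries of $T/p$ are $1$ for $xxxx$, $yyyy$ and $zzzz$, $1/3$ for $xxyy$, and $-2/3$ for $xxzz$ and $yyzz$.

Across a $2|2$ cut, the two largest singular values are $p(7+\sqrt{33})/6$ and $4p/3$. Across a $1|3$ cut they are $p\sqrt{11/3}$ and $p\sqrt{8/3}$. Hence $\min_Jh_J(T)\approx1.254\,p$.

Write $x,y,z$ for the coordinate vectors and omit tensor signs. Take the orthonormal vectors

$$v_0=\tfrac{xx+yy-2zz}{\sqrt6},\quad v_1=\tfrac{xx-yy}{\sqrt2},\quad v_2=\tfrac{xy+yx}{\sqrt2},\quad v_3=\tfrac{xz+zx}{\sqrt2},\quad v_4=\tfrac{yz+zy}{\sqrt2},$$

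and set $X=\frac{3p}2(v_0v_0+v_1v_1+v_2v_2-v_3v_3-v_4v_4)$. With $r=u_x^2+u_y^2$,

$$X\cdot u^{\otimes4}=p\,(r^2-4ru_z^2+u_z^4)=T\cdot u^{\otimes4}.$$

So $T$ is the average of the 24 permuted copies of $X$. Each copy has $h_J=3p/(2\sqrt2)$ across its own $2|2$ cut. Lemma (ii) with $u=(1,0,i)/\sqrt2$ gives the same number as a lower bound. Therefore

$$V=B=\frac{3p}{2\sqrt2}\approx1.061\,p.$$

The new bound gives the exact threshold $p=2\sqrt2/3\approx0.943$. The best single-cut bound excludes a violation only up to $p\approx0.797$.

### Tightness for n-qubit systems

Let $G(\rho)=\kappa\max|T\cdot U|$, with the maximum over all products of complex unit vectors. This is a multiple of the complex injective norm of $T$, for which convergent hierarchies are known [17].

**Theorem 2.** Let $n\ge3$.

(a) Every state satisfies $G\,(G/\sqrt2)^{1/(n-2)}\le V\le G\le\sqrt2$.

(b) Every state with $V\ge\sqrt{8/5}$ satisfies

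$$0\le B-V\le\frac{0.15}{n-2}+O\big(2^{-n}e^{3\sqrt n}\big),\tag{7}$$

with an absolute implied constant.

The proof is in Appendix C. It builds a decomposition (4) from an optimal product vector and a random cut. A related fact, that a locally optimal product state with high fidelity is globally optimal, is used by Bakshi et al. [18]. The next example shows that the single-cut bounds obey no estimate like (7).

**Example 2.** For $n\ge5$ take $(|0\rangle^{\otimes(n-3)}|\phi\rangle+|1\rangle^{\otimes n})/\sqrt2$, where

$$|\phi\rangle=a|000\rangle+b\,(|110\rangle+|101\rangle+|011\rangle),\qquad a=0.9,\quad 3b^2=0.19.$$

With $f=(1,i,0)/\sqrt2$ and $Y=a\,fff+\frac b2(zzf+zfz+fzz)$,

$$\kappa T=\sqrt2\,\big(f^{\otimes(n-3)}Y+\text{c.c.}\big)+\kappa\,z^{\otimes(n-3)}T_0.$$

Here $T_0$ is half the sum or difference of two three-qubit correlation tensors, so the last term has injective norm at most $\kappa\sqrt2\le1/\sqrt2$. The tensor $Y$ is the symmetrization of $a\,fff+\frac{3b}4z(zf+fz)$, whose largest singular value across the first factor is $a$. So $Y$ has injective norm $a$.

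Since $f,\bar f,z$ are orthonormal and $n-3\ge2$, the injective norm of the sum is the largest of those of its three terms. With Lemma (ii), $V=G=\sqrt2a>\sqrt{8/5}$.

Any cut leaves two of the last three qubits on the same side. Place on them the unit vector along $a\bar f\bar f+\frac b2zz$, and place $\bar f$ on all other qubits. The resulting $U$ is a product across the cut and has $U\cdot U=0$. The proof of Lemma (i) then gives

$$h_J(T)\ge\kappa|T\cdot U|=\sqrt{2a^2+b^2/2}>V+0.012.$$

This gap persists for every cut and every $n$, while $B-V\to0$ by Theorem 2.

## III. Entanglement and nonlocality of mixed states

Let $n$ be even, $d=2^n$ and $\tilde\rho=\sigma_y^{\otimes n}\bar\rho\,\sigma_y^{\otimes n}$. Let $\mu_1\ge\dots\ge\mu_d$ be the square roots of the eigenvalues of $\rho\tilde\rho$. The concurrence of Wootters and Uhlmann [19] is $C=\max\{0,\mu_1-\mu_2-\dots-\mu_d\}$.

**Theorem 3.** For even $n$, every state satisfies $V(\rho)\le\sqrt{1+C(\rho)^2}$.

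The proof is in Appendix D. The two-qubit case is in Ref. [11]. Srivastava and Ghose found the value $\sqrt{1+C^2}$ for the maximal slice states [20]. So the bound is attained for every $C$, and those states are extremal among all pure and mixed states. The same curve is known with $C$ replaced by $2F-1$, where $F$ is the GHZ fidelity [21], and the last step of our proof follows that argument.

## IV. Genuine hidden nonlocality under arbitrary local filtering

Let $F=F_1\otimes\dots\otimes F_n$ with arbitrary $2\times2$ matrices $F_k$. Put

$$\rho'=\frac{F\rho F^\dagger}{\mathrm{Tr}(F\rho F^\dagger)},\qquad H(\rho)=\max\Big\{1,\ \sup_FV(\rho')\Big\},\tag{8}$$

where $F$ ranges over filters with nonzero denominator. Some filtered state violates the SS inequality exactly when $H>1$.

**Theorem 4.** For even $n$, every state satisfies

$$H(\rho)\le\max\{1,\Omega(\rho)\},\qquad \Omega(\rho)=\frac{\sqrt{2\sum_{j=1}^{d/2}(\mu_j-\mu_{d+1-j})^2}}{\sum_{j=1}^d\mu_j},\tag{9}$$

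with $\Omega=0$ if all $\mu_j$ vanish. Moreover, $H=1$ whenever $C(\rho)=0$. For odd $n\ge3$, (9) holds with $\Omega(\rho)$ replaced by $\sup_\phi\Omega(\langle\phi|\rho|\phi\rangle)$, where $\phi$ ranges over pure states of the last qubit.

The proof is in Appendix D. For even $n$ the bound needs one diagonalization and no optimization. For $n=2$ it is the criterion of Ref. [11]. It shows, for instance, that no filtering makes the four-qubit cluster state, or a W state of $n\ge4$ qubits, violate the SS inequality. All the relevant $\mu_j$ vanish for these states.

**Example 3.** Let $n$ be even, let $S_+$ be the positive part of any SS operator $S$, and take $\rho=pS_+/\mathrm{Tr}S_++(1-p)I/d$. Then $\tilde\rho=\rho$, so the $\mu_j$ are the eigenvalues of $\rho$. Lemma (iii) gives

$$\Omega=2p/\mathrm{Tr}S_+=\mathrm{Tr}(\rho S).$$

Thus (9) is an equality on this family and on its images under invertible filters. The family includes the GHZ state with white noise, for which $H=\max\{1,\sqrt2p\}$.

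We now allow any diagonal noise. Consider the states

$$\rho=\sum_{y\in\{0,1\}^n}D_y|y\rangle\langle y|+\zeta\,|0\dots0\rangle\langle1\dots1|+\bar\zeta\,|1\dots1\rangle\langle0\dots0|,\qquad\zeta\ne0.\tag{10}$$

They include generalized GHZ states under local dephasing, depolarizing and amplitude damping. Define

$$\mathrm{cap}(D)=\inf_{t_1,\dots,t_n>0}\ \sum_yD_y\prod_kt_k^{\,y_k-1/2},\qquad \gamma(\rho)=\frac{2|\zeta|}{\mathrm{cap}(D)}.\tag{11}$$

The infimum is a convex problem in the variables $\ln t_k$. It is a capacity in the sense of Gurvits, and a diagonal version of the trace minimization that defines filter normal forms [22]. Since $\mathrm{cap}(D)\ge2\sqrt{D_{0\dots0}D_{1\dots1}}\ge2|\zeta|$, we have $\gamma\le1$.

**Theorem 5.** For $n\ge4$, every state (10) satisfies

$$H(\rho)=\max\{1,\sqrt2\,\gamma(\rho)\}.\tag{12}$$

It violates the SS inequality after some local filtering if and only if $\gamma(\rho)>1/\sqrt2$. In that case diagonal filters and equatorial measurements approach the optimum.

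The proof is in Appendix E.

**Example 4.** Ref. [6] studies

$$\rho=p|\psi_\theta\rangle\langle\psi_\theta|+\tfrac{1-p}4|00\rangle\langle00|\otimes I_2^{\otimes2},\qquad|\psi_\theta\rangle=\cos\theta|0000\rangle+\sin\theta|1111\rangle,$$

with $0<\theta\le\pi/4$. Letting $t_3,t_4\to0$ at fixed $t_1t_2t_3t_4$ removes the terms $y=0001,0010,0011$ from (11). Hence $\mathrm{cap}(D)=2\sqrt{D_{0000}D_{1111}}$, and

$$H(\rho)=\max\Bigg\{1,\sqrt{\frac{8p\cos^2\theta}{4p\cos^2\theta+1-p}}\Bigg\}.$$

A violation is possible exactly when $p>1/(1+4\cos^2\theta)$. This threshold is $1/3$ at $\theta=\pi/4$ and $1/(3+\sqrt2)$ at $\theta=\pi/8$, and it tends to $1/5$ as $\theta\to0$. The numerical threshold $0.2010$ of Ref. [6] is therefore reached only for small $\theta$.

## V. Conclusion

Combining all cuts improves the singular value bounds for almost every state and makes the error vanish for strongly violating states as $n$ grows. The spin-flip spectrum controls all local filters at once. For GHZ states with diagonal noise, the optimal filtered violation is given exactly by (12).

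We have not obtained an exact formula for $V$ on all states. It also remains open whether an estimate like (7) holds for $1<V<\sqrt{8/5}$, and whether Theorem 5 holds for $n=3$. Our criteria concern the SS inequality only, so a state with $H=1$ may still violate other inequalities.

## Appendix A: Proof of the Lemma

(i) The unit vector $U$ is a product across $J$, so $|X\cdot U|\le\lambda_1$. This settles odd $n$. For even $n$, $U\cdot U=\prod_ku_k\cdot u_k$ is real. Then $R=\mathrm{Re}(e^{i\pi/4}U)$ has rank at most two across $J$, and

$$\|R\|^2=\tfrac12\big[1+\mathrm{Re}(i\,U\cdot U)\big]=\tfrac12.$$

The von Neumann trace inequality and the Cauchy–Schwarz inequality give $X\cdot R\le\sqrt{(\lambda_1^2+\lambda_2^2)/2}$.

(ii) Every unit vector becomes a setting after multiplication by a suitable phase. A factor with $u\cdot u=0$ is a setting for every phase. Use that phase to make $e^{i\pi/4}X\cdot U$ nonnegative.

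(iii) For any unit vector $u_k$, choose $\varphi_k$ with $e^{-2i\varphi_k}u_k\cdot u_k\ge0$. Then

$$u_k=e^{i\varphi_k}\,\frac{(c_k+s_k)\vec x_k+i(c_k-s_k)\vec y_k}{\sqrt2},\tag{A1}$$

with $\vec x_k,\vec y_k$ real and orthonormal, $c_k\ge s_k\ge0$ and $c_k^2+s_k^2=1$. In a suitable local basis, $u_k\cdot\vec\sigma=\sqrt2e^{i\varphi_k}(c_k|0\rangle\langle1|+s_k|1\rangle\langle0|)$. Hence

$$\kappa\bigotimes_ku_k\cdot\vec\sigma=2\sqrt2\,e^{i\sum_k\varphi_k}\sum_x\pi_x|x\rangle\langle\neg x|,\qquad\pi_x=\prod_kc_k^{1-x_k}s_k^{x_k},\tag{A2}$$

where $\neg x$ is the complementary bit string and $\sum_x\pi_x^2=1$.

For settings we can take $e^{2i\varphi_k}=\pm i$. For even $n$, the phase $\varphi=\pi/4+\sum_k\varphi_k$ then has $\cos2\varphi=0$. On the span of $|x\rangle$ and $|\neg x\rangle$, the eigenvalues of $S$ are

$$\pm\sqrt2\,\big|e^{i\varphi}\pi_x+e^{-i\varphi}\pi_{\neg x}\big|=\pm\sqrt{2(\pi_x^2+\pi_{\neg x}^2)}.$$

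Summing their squares over the pairs $\{x,\neg x\}$ gives $\sum_j\beta_j^2=2$.

(iv) By (1), $S=\frac12(S'\otimes A_n+S''\otimes A_n')$. Here $S'$ and $S''$ are $(n-1)$-party SS operators, related by $u_1\to iu_1$. Expand $A_n$ and $A'_n$ in their eigenprojectors. Then $\mathrm{Tr}(\rho S)$ is an average of expectation values of $\pm S'$ and $\pm S''$ in conditional states. ∎

## Appendix B: Proof of Theorem 1

Subadditivity and Lemma (i) give $V\le B$. Putting all of $T$ on one cut gives $B\le h_J(T)$.

Let $r=\lambda_{m+1}/\lambda_m$. Across $J$, the $m$ largest singular values of $T-(1-r)T_J$ are $r\lambda_1,\dots,r\lambda_m$. Assign this tensor to $J$ and $(1-r)T_J$ to $K$. Then

$$B\le r\,h_J(T)+(1-r)\,h_K(T_J),$$

which is (6). Also $h_K(T_J)\le\kappa\|T_J\|/\sqrt m=h_J(T)$, with equality only if $T_J$ has rank at most $m$ across $K$.

For strictness, fix $J$. Replacing it by $J^c$ if necessary, assume $|J|\ge2$, and take $K=\{k\}$ with $k\in J$. Let $T$ have independent standard Gaussian entries. Almost surely its singular values across $J$ are positive and distinct, so $r<1$.

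The leading singular direction on the side $J$ is uniformly distributed. So it almost surely has rank three across $k\,|\,J\setminus\{k\}$. It is obtained from $T_J$ by contracting the indices in $J^c$, so $T_J$ has rank $3>m$ across $K$. Thus $B<h_J(T)$ outside a null set of tensors.

There are finitely many cuts, and $\rho\mapsto T$ is a surjective affine map on the unit-trace Hermitian matrices. Hence the exceptional states form a null set. ∎

## Appendix C: Proof of Theorem 2

**(a)** Eq. (2) gives $V\le G$. Let $U$ attain $G$, write its factors as in (A1), and let $c_j=\max_kc_k$. The quantity $\pi_x+\pi_{\neg x}$ is largest at $x=0\dots0$, by the rearrangement inequality. Using (A2) and $2|\rho_{x,\neg x}|\le\rho_{xx}+\rho_{\neg x,\neg x}$,

$$\frac G{\sqrt2}\le\prod_kc_k+\prod_ks_k\le c_j^{\,n-2}(c_1c_2+s_1s_2)\le c_j^{\,n-2}.\tag{C1}$$

Multiply each $u_k$ with $k\ne j$ by a phase that makes it a setting. Let $w\in\mathbb C^3$ be the contraction of $\kappa e^{i\pi/4}T$ with these $n-1$ vectors. By optimality of $U$, $w=G\bar u_j$ up to a phase.

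The best setting of party $j$ yields the value $(|\mathrm{Re}\,w|+|\mathrm{Im}\,w|)/\sqrt2$. By (A1),

$$|\mathrm{Re}\,w|\,|\mathrm{Im}\,w|\ge|\mathrm{Re}\,w\times\mathrm{Im}\,w|=G^2(c_j^2-s_j^2)/2.$$

Together with $|w|=G$, this gives $V\ge Gc_j$. Now (C1) proves (a).

**(b)** Here $G\ge V\ge\sqrt{8/5}$. By (a),

$$G-V\le\frac{G\ln(\sqrt2/G)}{n-2}\le\frac{0.15}{n-2}.$$

It remains to prove $B\le G+O(\varepsilon)$, where $\varepsilon=2^{-n}e^{3\sqrt n}$. We write $\simeq$ for equality up to $O(\varepsilon)$, in Euclidean norm for tensors and in operator norm for operators.

*Step 1: the optimal vector.* Every $n$-qubit state satisfies $\|T\|^2\le2^{n-1}+1$ [23]. So $t=\kappa T$ has $\|t\|^2\le4+O(\varepsilon)$. Let $e=\bigotimes_ke_k$ equal $\bar U$ up to a phase, chosen so that the Hermitian product is $\langle e,t\rangle=G$.

Put $q_k=|\langle e_k,\bar e_k\rangle|=2c_ks_k$. By (C1), $\prod_kc_k\ge\sqrt{4/5}-2^{-3/2}>1/2$. Hence $\sum_ks_k^2\le\ln4$ and $\sum_kq_k\le3\sqrt n$.

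Let $J$ be a uniformly random subset of the parties, and put $q_J=\prod_{k\in J}q_k$. Then

$$\mathbb E\,q_J=\prod_k\frac{1+q_k}2\le\varepsilon.$$

*Step 2: weights.* Let $P_k=|e_k\rangle\langle e_k|$ act on factor $k$, and let $P_J=\prod_{k\in J}P_k$. The subspace of weight $\omega$ is the eigenspace of $\sum_k(1-P_k)$ with eigenvalue $\omega$. Define four commuting operators:

- $L=\mathbb E\,P_J=\prod_k(1+P_k)/2$, which equals $2^{-\omega}$.
- $N=2L-|e\rangle\langle e|$, which equals $1$ for $\omega\le1$ and $2^{1-\omega}$ otherwise.
- $\Gamma$, the projector onto $\omega\le1$.
- $M$, which equals $N/(1-N)$ for $\omega\ge2$ and $0$ otherwise.

Then $0\le M\le1$ and $(1-N)(1+M)=1-\Gamma$.

Since $\|(1+P_k)(1+\bar P_k)\|\le2+2q_k$, we have $\|L\bar L\|\le\varepsilon$. Each of $N,\Gamma,M$ is $L$ times a commuting operator of norm at most 4. So the product of any of them with any of $\bar N,\bar\Gamma,\bar M$, in either order, is $\simeq0$. In particular $(M+\bar M)^2\le M+\bar M+O(\varepsilon)$, which gives $\|M+\bar M\|\le1+O(\varepsilon)$.

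*Step 3: the random projector.* Let $\Pi_J$ project the factors in $J$ onto the span of $\bigotimes_{k\in J}e_k$ and its conjugate. It is real, and $\|\Pi_J-P_J-\bar P_J\|\le q_J$. Put $Q_J=(1-\Pi_J)(1-\Pi_{J^c})$.

The operator $\mathbb E\,P_J\bar P_{J^c}=\prod_k(P_k+\bar P_k)/2$ has norm $\mathbb E\,q_J\le\varepsilon$. Expanding $Q_J$ therefore gives

$$\mathbb E\,Q_J\simeq1-N-\bar N.$$

*Step 4: the residual.* By optimality of $e$, the tensor $t$ has no component of weight one, so $\Gamma t=Ge$. Define the real tensors

$$R=t-G(e+\bar e),\qquad Z=(1+M+\bar M)R.$$

Then $\Gamma R\simeq\bar\Gamma R\simeq0$ and $\|R\|^2\le4-2G^2+O(\varepsilon)$. Steps 2 and 3 give

$$\mathbb E\,Q_JZ\simeq(1-\Gamma-\bar\Gamma)R\simeq R.$$

Since $Q_J$ is an orthogonal projector and $G^2\ge8/5$,

$$\mathbb E\|Q_JZ\|^2\simeq\langle Z,R\rangle\le8-4G^2+O(\varepsilon)\le G^2+O(\varepsilon).$$

*Step 5: the decomposition.* Put

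$$p_J=\|Q_JZ\|+\max\{0,\,G-\mathbb E\|Q_JZ\|\},\qquad X_J=p_J(e+\bar e)+Q_JZ.$$

The $p_J$ are bounded by an absolute constant. Moreover $\mathbb E\,p_J\simeq G$, and so $\mathbb E\,X_J\simeq t$.

Across the cut $J$, the two terms of $X_J$ have orthogonal row spaces and orthogonal column spaces. Also $\lambda_1(e+\bar e)\le\sqrt{(1+q_J)(1+q_{J^c})}$. Hence

$$h_J(X_J/\kappa)\le\lambda_1(X_J)\le p_J(1+q_J+q_{J^c}).$$

Use the tensors $2^{-n}X_J/\kappa$ in (4). The remainder, which includes the two trivial subsets $J$, has Euclidean norm $O(\varepsilon)/\kappa$. It can be assigned to any cut at cost $O(\varepsilon)$. Therefore $B\le G+O(\varepsilon)$. ∎

## Appendix D: Proofs of Theorems 3 and 4

Let $n$ be even and $\Sigma=\sigma_y^{\otimes n}$, a real symmetric matrix. The antiunitary map $\xi\mapsto\Sigma\bar\xi$ squares to the identity and commutes with $S$. So $S$ has an orthonormal eigenbasis $\xi_1,\dots,\xi_d$ fixed by this map, and $\Sigma=\sum_j\bar\xi_j\xi_j^\dagger$.

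Order the eigenvalues as $\beta_1\ge\dots\ge\beta_d$. By Lemma (iii), $\beta_{d+1-j}=-\beta_j$ and $\sum_{j\le d/2}\beta_j^2=2$. Put $r_j=\langle\xi_j|\rho|\xi_j\rangle$.

Write $\rho=XX^\dagger$ with $X$ square. The $\mu_j$ are the singular values of

$$\tau=X^T\Sigma X=\sum_jx_jx_j^T,\qquad x_j=X^T\bar\xi_j,\qquad |x_j|^2=r_j.$$

Mirsky's inequality [24] states that $\sum_j|\lambda_j(\tau)-\lambda_j(\tau')|\le\|\tau-\tau'\|_1$, for decreasingly ordered singular values and the trace norm. Apply it to $\tau'=\sum_{j<l}x_jx_j^T$, which has rank less than $l$. This gives

$$\sum_{j\ge l}\mu_j\le\sum_{j\ge l}r_j\qquad(1\le l\le d).\tag{D1}$$

For $l=2$, keeping also the term $|\mu_1-r_1|$ gives

$$-\mu_1+\sum_{j\ge2}\mu_j\le-r_1+\sum_{j\ge2}r_j.\tag{D2}$$

*Theorem 3.* By (D2), $2r_1-1\le C$. Since $\beta_1^2+\beta_2^2\le2$,

$$\mathrm{Tr}(\rho S)\le\beta_1r_1+\beta_2(1-r_1)\le\frac{\beta_1+\beta_2}2+\frac{\beta_1-\beta_2}2\,C\le\sqrt{1+C^2}.$$

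*Theorem 4.* Let $v=\max\{1,\Omega(\rho)\}$ and $w_j=v-\beta_j$. The sequence $w$ is nondecreasing, and $w_1+w_2\ge0$ because $\beta_1+\beta_2\le2$.

If $w_1\ge0$, then $w$ is a nonnegative combination of the indicator vectors of the sets $\{j\ge l\}$. If $w_1<0$, the same is true of $w-|w_1|(-1,1,\dots,1)$. In both cases (D1) and (D2) give $\sum_jw_jr_j\ge\sum_jw_j\mu_j$. Hence

$$v-\mathrm{Tr}(\rho S)\ge v\sum_j\mu_j-\sum_{j\le d/2}\beta_j(\mu_j-\mu_{d+1-j})\ge0,$$

by the Cauchy–Schwarz inequality. So $V\le\max\{1,\Omega\}$ for every state.

Since $F_k^T\sigma_yF_k=(\det F_k)\,\sigma_y$, filtering multiplies $\tau$ by a scalar. Thus $\Omega(\rho')$ equals $\Omega(\rho)$ or $0$, which proves (9). Likewise $C(\rho)=0$ implies $C(\rho')=0$, and then $H=1$ by Theorem 3.

For odd $n$, every conditional state of $\rho'$ is a filtered version of some $\langle\phi|\rho|\phi\rangle$. Lemma (iv) and the even case finish the proof. ∎

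## Appendix E: Proof of Theorem 5

*Lower bound.* The filters $\mathrm{diag}(t_k^{-1/4},t_k^{1/4})$ keep $\zeta$ fixed and turn the trace into the sum in (11). Lemma (ii) with $u_k=(1,i,0)/\sqrt2$ gives $V(\rho')\ge2\sqrt2|\zeta|/\mathrm{Tr}(F\rho F^\dagger)$. Hence $\sup_FV(\rho')\ge\sqrt2\gamma(\rho)$.

For the upper bound, write $\gamma=\max\{\gamma(\rho),1/\sqrt2\}$. We must show that $V(\rho')\le\sqrt2\gamma$ for all filters.

*Step 1: reduction to four qubits.* Filtering and then projecting the last qubit applies a row vector $(\phi_0,\phi_1)$ to it. If $\phi_0\phi_1=0$, the result is separable and has $V\le1$. Otherwise it again has the form (10). The modulus $|\zeta|$ is multiplied by $|\phi_0\phi_1|$, and the capacity by at least this factor, as the choice $t_n=|\phi_1/\phi_0|^2$ shows. So $\gamma(\rho)$ does not increase. By Lemma (iv) and induction, it suffices to treat $n=4$.

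*Step 2: form of the filters.* By continuity we may take the filters invertible. Invertible diagonal filters preserve the form (10) and the value $\gamma(\rho)$, so they can be absorbed into $\rho$. Local unitaries applied after the filters do not change $V$. We may therefore assume

$$F_k=\begin{pmatrix}\cos\vartheta_k&\sin\vartheta_k\\ \sin\vartheta_k&\cos\vartheta_k\end{pmatrix},\qquad0\le\vartheta_k<\frac\pi4,\qquad\mathrm{Tr}\rho=1.$$

Then $\mathrm{cap}(D)\le1$, so $2|\zeta|\le\gamma$. Put $\epsilon_k=\sin2\vartheta_k$, $\delta_k=\cos2\vartheta_k=\det F_k$ and $E=\prod_k\epsilon_k$. Define

$$\alpha=\tfrac{\delta_1^2+\delta_2^2}2,\quad\beta=\tfrac{\delta_3^2+\delta_4^2}2,\quad P=\alpha\beta,\quad t=\sqrt{(1-\alpha)(1-\beta)},\quad s=1-t\in(0,1].$$

The arithmetic–geometric mean and Cauchy–Schwarz inequalities give

$$E\le t^2,\qquad\prod_k\delta_k\le P\le s^2.\tag{E1}$$

*Step 3: the case $s<1/4$ and $\gamma>5/7$.* The state $\rho$ is a mixture of basis states and one pure state $\psi=a|0000\rangle+b|1111\rangle$. Filtered basis states are product states and have $V\le1$. The filtered $\psi$ has concurrence

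$$\frac{2|ab|\prod_k\delta_k}{\|F\psi\|^2}\le\frac{\prod_k\delta_k}{1-E}\le\frac s{2-s}<\frac17.$$

Theorem 3 and convexity give $V(\rho')\le\sqrt{50}/7<\sqrt2\gamma$.

*Step 4: a tensor of rank three.* From now on, $s\ge1/4$ or $\gamma\le5/7$. Since $2|\zeta|\le\gamma$, the state $\rho$ is a convex combination of the Hermitian operators

$$|y\rangle\langle y|+\tfrac\gamma2\big(e^{i\chi}|0000\rangle\langle1111|+\text{h.c.}\big),$$

which need not be positive. After filtering, such an operator has trace $\nu=1+\gamma E\cos\chi$ and correlation tensor

$$X=\bigotimes_km_k+\gamma\,\mathrm{Re}\Big(e^{i\chi}\bigotimes_kf_k\Big),\qquad m_k=(\epsilon_k,0,(-1)^{y_k}\delta_k),\quad f_k=(1,i\delta_k,0).$$

By linearity it suffices to prove $V(X)\le\sqrt2\gamma\nu$. By Lemma (i), this follows once we show that across the cut $12|34$

$$\lambda_1^2+\lambda_2^2\le8\gamma^2\nu^2.\tag{E2}$$

We compute two invariants of $X$. From $m_k\cdot f_k=\epsilon_k$, $f_k\cdot f_k=\epsilon_k^2$ and $|f_k|^2=1+\delta_k^2$,

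$$\|X\|^2=\nu^2+\frac{\gamma^2}2\Big[\prod_k(1+\delta_k^2)-\prod_k(1-\delta_k^2)\Big].$$

The bracket equals $4\alpha(1+\delta_3^2\delta_4^2)+4\beta(1+\delta_1^2\delta_2^2)$, which is at most $4(\alpha+\beta)(1+P)$. As $\alpha+\beta=1+P-t^2$,

$$\|X\|^2\le\nu^2+2\gamma^2(1+P)(1+P-t^2).\tag{E3}$$

Next, $X=W_{12}\,(1\oplus\gamma O)\,W_{34}^T$, where $O$ is a $2\times2$ orthogonal matrix. The columns of $W_{12}$ are $m_1\otimes m_2$, $\mathrm{Re}(f_1\otimes f_2)$ and $\mathrm{Im}(f_1\otimes f_2)$, and $W_{34}$ is defined likewise. We have

$$W_{12}^TW_{12}=\begin{pmatrix}1&\epsilon_1\epsilon_2&0\\ \epsilon_1\epsilon_2&1+\delta_1^2\delta_2^2&0\\0&0&2\alpha\end{pmatrix},$$

with determinant $4\alpha^2$. The determinant for $W_{34}$ is $4\beta^2$. Hence

$$\lambda_1\lambda_2\lambda_3=4\gamma^2P.\tag{E4}$$

*Step 5: proof of (E2).* Suppose that $\lambda_1^2+\lambda_2^2=8\gamma^2\Lambda^2$ with $\Lambda>\nu$. Put $\ell=1-\gamma t^2$. Then $\nu\ge\ell$ by (E1), and $1\ge\ell\ge s(2-s)\ge s^2$.

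Since $\lambda_1\lambda_2\le4\gamma^2\Lambda^2$, Eq. (E4) gives $\lambda_3\ge P/\Lambda^2$. Inserting this into (E3),

$$(8\gamma^2-1)\Lambda^2+P^2/\Lambda^4<2\gamma^2(1+P)(1+P-t^2).$$

The left side is at least $(8\gamma^2-1)\ell^2+P^2$. This is immediate for $\Lambda\le1$, and the left side is increasing for $\Lambda\ge1$.

Because $2\gamma^2\ge1$, the expression $2\gamma^2(1+P)(1+P-t^2)-P^2$ increases with $P$. So we may replace $P$ by $s^2$. Using $1+s^2-t^2=2s$, we get

$$8\gamma^2\ell^2-(\ell^2-s^4)<4\gamma^2s(1+s^2).$$

Divide by $2\gamma^2\ge1$ and use $\ell^2\ge s^4$. This gives

$$3\ell^2+s^4<2s(1+s^2).\tag{E5}$$

If $s\ge1/4$, then $\ell\ge s(2-s)$ gives

$$3\ell^2+s^4-2s(1+s^2)\ge2s(1-s)(5s-1-2s^2)\ge0.$$

If $s<1/4$ and $\gamma\le5/7$, then $\ell\ge\frac27+\frac57s(2-s)\ge\frac27+\frac54s$. The arithmetic–geometric mean inequality gives

$$3\ell^2\ge\tfrac{30}7s\ge2s(1+s^2).$$

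Both cases contradict (E5). This proves (E2) and the theorem. ∎
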